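\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\operatorname{Sym}}
\title{A Short Proof of Anwar's Counterexample to\\ Wehlau's Conjecture on Noether Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $2$ and let $G$ be the dihedral group of order $8$. Anwar found $G$-modules $U\subseteq V$ of dimensions $5$ and $6$, and verified by computer that $\beta(k[U]^G)=6>5=\beta(k[V]^G)$. We give a short proof that needs neither a computer nor a general degree bound. After taking the invariants of a Klein four subgroup, one is left in each case with an involution that translates three elements. The Noether number turns out to be the sum of their degrees, which is $1+2+2$ for $V$ and $2+2+2$ for $U$. The method also recovers Anwar's results on duals and quotients, and it determines all the generalized Noether numbers of $U$ and $V$.
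\end{abstract}

\section{Introduction}

Let $G$ be a finite group acting linearly on a finite-dimensional vector space $V$ over a field $k$. Then $G$ acts on $k[V]=\Sym(V^*)$, and the fixed polynomials form a finitely generated graded algebra $R=k[V]^G$. Write $R_+$ for its homogeneous maximal ideal, and call an invariant decomposable when it belongs to $R_+^2$. The Noether number $\beta(R)$, or $\beta(V)$ for short, is the least $d$ such that $R$ is generated in degrees at most $d$. For $j\geq1$, the generalized Noether number $\beta_j(G,V)$ of Cziszter and Domokos \cite{CD} is the top degree of $R_+/R_+^{j+1}$. The case $j=1$ gives $\beta(V)$.

If $|G|$ is invertible in $k$, then $\beta(V)\leq|G|$ by theorems of Noether \cite{Noe}, Fleischmann \cite{Fl} and Fogarty \cite{Fo}. Richman \cite{Ri} showed that this bound fails in the modular case. Wehlau's conjecture \cite{We} predicted that passing to a submodule never increases the Noether number, as Shank and Wehlau \cite{ShWe} had proved for cyclic groups of order $p$ in characteristic $p$. Anwar \cite{An} refuted the conjecture with a pair of modules for $D_8$, the dihedral group of order $8$. His proof, the only one known to us, starts from generators found with Magma. It uses Symonds' bound \cite{Sy} to reduce their verification to degrees at most $12$, and finishes by machine linear algebra in spaces of dimension up to $6188$.

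In this paper we treat Anwar's modules by hand. Throughout, $G=D_8$ and $k$ is any field of characteristic $2$, for instance $\F_2$. Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}[Anwar]\label{thm:main}
There exist a six-dimensional $G$-module $V$ and a five-dimensional submodule $U$ with $\beta(k[V]^G)=5$ and $\beta(k[U]^G)=6$. In particular, Wehlau's conjecture fails.
\end{theorem}

The other theorems of \cite{An} follow with little extra work. Write $X=V^*$ and $Q=U^*$.

\begin{theorem}[Anwar]\label{thm:duality}
We have $\beta(X)=\beta(X^*)=5$, but $\beta(Q)=8$ and $\beta(Q^*)=6$.
\end{theorem}

\begin{theorem}[Anwar]\label{thm:quotient}
The module $X$ contains a line $L$ of fixed vectors with $X/L\cong Q$, so that $\beta(X/L)=8>5=\beta(X)$.
\end{theorem}

The last theorem was obtained in \cite{An}, by computation, for $j\leq4$.

\begin{theorem}\label{thm:generalized}
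For every $j\geq1$, we have $\beta_j(G,V)=4j+1$ and $\beta_j(G,U)=4j+2$.
\end{theorem}

The proofs rest on two elementary lemmas, both of which adapt known ideas. Lemma~\ref{lem:klein} finds the invariants of a Klein four subgroup, first up to powers of one variable and then exactly, by reducing modulo that variable. This technique is used by Campbell, Shank and Wehlau \cite{CSW} and by Sezer and Shank \cite{SS}. Our polynomials $q$ and $p$ resemble invariants given in \cite{SS} for the regular representation of the Klein four group. Lemma~\ref{lem:involution} handles the remaining involution. It is a variant of Richman's description \cite{Ri} of the vector invariants of $C_2$, in the case of three vectors; see also \cite{CH}, and see \cite{LS} for related nonlinear actions. Our contribution is to observe that Anwar's examples reduce to this situation.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main} and relies on no cited result. The two later sections deal with the remaining theorems.

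\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $k[V]=k[a,b,x,y,u,v]$. The first two rows of the following table define involutions $s$ and $t$, and the third row follows from them.
\[
\begin{array}{c|cccccc}
 &a&b&x&y&u&v\\ \hline
s&a&b&x+b&y&u&v+y\\
t&a&b&x&y+a&u+x&v+b\\
c=(st)^2&a&b&x&y&u+b&v+a
\end{array}
\]
Thus $st$ has order $4$, the group $G=\langle s,t\rangle$ is $D_8$, and $H=\langle s,c\rangle$ is a Klein four subgroup. Let $U\subseteq V$ be the submodule $a=0$, so that $k[U]=k[b,x,y,u,v]$. We use the same letter for a polynomial and for its restriction to $U$. These are the modules of \cite{An}, where the basis is $(z_0,\ldots,z_5)=(a,b,x,u+x,y,v+x)$ and $r=st$.

Put $\Delta f=t(f)+f$. The $G$-invariants are the $H$-invariants killed by $\Delta$. Define
\[
\xi=x^2+bx,\qquad \eta=y^2+ay,\qquad w=u^2+bu,\qquad q=bv+xy+ua.
\]
The table shows that $\xi,\eta$ are $G$-invariant, that $y,w,q$ are $H$-invariant, and that
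\begin{equation}\label{eq:V}
\Delta y=a,\qquad \Delta w=\xi,\qquad \Delta q=b^2.
\end{equation}
On $V$ we need two more $G$-invariants:
\[
p=(bv^2+xy^2+ua^2)+bq,\qquad n=h(h+\eta),\quad\text{where } h=v^2+av+by+q.
\]
Indeed, both summands of $p$ are $H$-invariant and are sent to $b^3$ by $\Delta$, while $s(h)=h+\eta$ and $t(h)=h$. On $U$ we need instead the $H$-invariant $z=v^2+yv+q$. In $k[U]$ we have
\begin{equation}\label{eq:U}
\Delta z=by,\qquad \Delta w=\xi,\qquad \Delta q=b^2.
\end{equation}

We shall use the following consequence of division by a monic quadratic. If $A$ is a domain of characteristic $2$ and $0\neq d\in A$, then the polynomial ring $A[T]$ is free on $1,T$ over $A[T^2+dT]$. Hence $A[T^2+dT]$ is the fixed ring of $T\mapsto T+d$.

\begin{lemma}\label{lem:klein}
The algebras $B=k[a,b,y,\xi,w,n]\subseteq k[V]$ and $B'=k[b,y,\xi,w,z]\subseteq k[U]$ are polynomial rings in the listed generators. The ring $k[V]^H$ is free over $B$ on $1,q,p,pq$, and $k[U]^H$ is free over $B'$ on $1,q$.
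\end{lemma}

\begin{proof}
Put $M=B+Bq+Bp+Bpq\subseteq k[V]^H$, and regard $f\in k[V]^H$ as a polynomial in $v$. Its leading coefficient is an $H$-invariant of $k[a,b,x,y,u]$. On that ring $s$ only adds $b$ to $x$, and $c$ only adds $b$ to $u$, so this coefficient lies in $k[a,b,y,\xi,w]$. The leading terms of $1,q,p,pq,n$ with respect to $v$ are
\[
1,\quad bv,\quad bv^2,\quad b^2v^3,\quad v^4.
\]
We can therefore cancel the leading term of $b^2f$ by subtracting an element of $M$. By induction on the degree in $v$, we get $b^Nf\in M$ for some $N$.

Modulo $b$ we have
\[
\xi=x^2,\qquad w=u^2,\qquad q=yx+au,\qquad p=y^2x+a^2u.
\]
Over $K=k(a,y)$, the last two are independent linear forms in $x,u$. So $1,q,p,pq$ reduce to a basis of $K[x,u]=K[q,p]$ over $K[x^2,u^2]=K[q^2,p^2]$. Also, $n$ still has degree $4$ in $v$. It follows that the monomials in $a,y,\xi,w,n,q,p$ in which $q$ and $p$ have exponent at most $1$ are $k$-linearly independent modulo $b$. They span $M$ over $k[b]$. Hence they form a $k[b]$-basis of $M$, and $M\cap b\,k[V]=bM$. The first conclusion says that $B$ is a polynomial ring and that $M$ is free over $B$ on $1,q,p,pq$. The second gives $f\in M$.

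For $U$ the same proof applies, with $1,q$ in place of $1,q,p,pq$ and with $z$ in place of $n$. The leading terms of $1,q,z$ are $1,bv,v^2$. Modulo $b$, the elements $1$ and $q=xy$ are independent over $k[y,x^2,u^2]$.
\end{proof}

\begin{lemma}\label{lem:involution}
Let $t$ be an involution of a commutative $k$-algebra that fixes a polynomial subalgebra $P$ pointwise, and put $\Delta=t+1$. Suppose that the eight squarefree products of elements $e_1,e_2,e_3$ form a basis of a $P$-submodule $E$. Suppose also that the $d_i=\Delta e_i$ are monomials in the variables of $P$, with $\gcd(d_1,d_2,d_3)=1$. Then $E^t$ is generated as a $P$-module by
\[
1,\qquad \frac{d_j}{\gcd(d_i,d_j)}\,e_i+\frac{d_i}{\gcd(d_i,d_j)}\,e_j\quad(i<j),\qquad \Delta(e_1e_2e_3).
\]
\end{lemma}

\begin{proof}
The listed elements lie in $E^t$. Conversely, suppose that $\Delta$ kills
\[
f=\alpha_0+\alpha_1e_1+\alpha_2e_2+\alpha_3e_3+\gamma_1e_2e_3+\gamma_2e_1e_3+\gamma_3e_1e_2+\delta e_1e_2e_3\in E.
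\]
The coefficient of $e_1e_2$ in $\Delta f$ is $\delta d_3$, so $\delta=0$. The coefficients of $e_1,e_2,e_3$ then give $\gamma_id_j=\gamma_jd_i$ for all $i,j$. As the $d_i$ have no common factor, there is $\lambda\in P$ with $\gamma_i=\lambda d_i$ for all $i$. After subtracting $\lambda\Delta(e_1e_2e_3)$, we may assume that every $\gamma_i$ is zero. Now $\Delta f=0$ reads $\sum_{i=1}^3\alpha_id_i=0$. Collecting like terms shows that every relation among the monomials $d_i$ is a sum of relations involving only two of them. These correspond to multiples of the three middle generators.
\end{proof}

In the next two tables, the bottom row gives the image of each generator under the indicated substitution. These images will supply the lower bounds.

\begin{proposition}\label{prop:V}
The algebra $k[V]^G$ is generated by the top row of the table
\[
\begin{array}{c|ccccccccccc}
&a&b&\xi&\eta&p&\xi y+aw&b^2y+aq&b^2w+\xi q&n&w^2+\xi w&\Delta(ywq)\\ \hline
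\text{degree}&1&1&2&2&3&3&3&4&4&4&5\\
b,x,y,v\mapsto0&a&0&0&0&a^2u&au^2&a^2u&0&a^2u^2&u^4&a^2u^3
\end{array}
\]
\end{proposition}

\begin{proof}
The ring $B$ is free on $1,y,w,yw$ over the polynomial ring $P=k[a,b,\xi,\eta,n,w^2+\xi w]$, which $t$ fixes pointwise. By Lemma~\ref{lem:klein}, $k[V]^H=E\oplus pE$, where $E$ is free over $P$ on the squarefree products of $y,w,q$. Since $t$ preserves $E$ and fixes $p$, we have $k[V]^G=E^t\oplus pE^t$. Lemma~\ref{lem:involution} and \eqref{eq:V} now give the generators. For the bottom row, note that $w\mapsto u^2$, that $q,h\mapsto au$, and that $\Delta(ywq)=(y+a)(w+\xi)(q+b^2)+ywq$.
\end{proof}

\begin{proposition}\label{prop:U}
The algebra $k[U]^G$ is generated by the top row of the table
\[
\begin{array}{c|ccccccccc}
&b&y&\xi&bz+yq&\xi z+byw&b^2w+\xi q&z^2+byz&w^2+\xi w&\Delta(zwq)\\ \hline
\text{degree}&1&1&2&3&4&4&4&4&6\\
b,u\mapsto0&0&y&x^2&xy^2&x^2\bar z&x^3y&\bar z^2&0&x^3y\bar z
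\end{array}
\]
where $\bar z=v^2+yv+xy$ is the image of $z$.
\end{proposition}

\begin{proof}
The ring $B'$ is free on $1,z,w,zw$ over the polynomial ring $P=k[b,y,\xi,z^2+byz,w^2+\xi w]$, which $t$ fixes pointwise. By Lemma~\ref{lem:klein}, $k[U]^H$ is free over $P$ on the squarefree products of $z,w,q$. Apply Lemma~\ref{lem:involution} and \eqref{eq:U}. For the bottom row, note that $w\mapsto0$, that $q\mapsto xy$, and that $\Delta(zwq)=(z+by)(w+\xi)(q+b^2)+zwq$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

The propositions give $\beta(V)\leq5$ and $\beta(U)\leq6$. Suppose that the last generator in either table were a polynomial in the others. The nonzero entries of the bottom row are monomials in algebraically independent elements, namely $a,u$ or $x,y,\bar z$. So the last entry would be a product of earlier ones.

For $V$, a product equal to $a^2u^3$ must contain $a^2u$, the only earlier entry of odd degree in $u$. This leaves $u^2$, which is not a product of entries. For $U$, a product equal to $x^3y\bar z$ must contain $x^2\bar z$, the only earlier entry of odd degree in $\bar z$. This leaves $xy$, which is not a product of entries. Hence $\beta(V)=5$ and $\beta(U)=6$. \qed

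\section{Proofs of Theorems~\ref{thm:duality} and~\ref{thm:quotient}}

Every element of $G$ sends the quadratic form $q=bv+xy+ua$ to $q$ or to $q+b^2$. Its polar form is therefore a $G$-invariant nondegenerate bilinear form on $V$. The resulting isomorphism $V\cong V^*$ carries $U$ onto the span of $a,b,x,y,v$. Thus $X\cong V$, and we may identify $k[Q]=\Sym(U)$ with the subalgebra $k[a,b,x,y,v]$ of $k[V]$.

\begin{proposition}\label{prop:Q}
We have $\beta(k[Q]^G)=8$.
\end{proposition}

\begin{proof}
The fixed ring of $c$ is $k[a,b,x,y,g]$, where $g=v^2+av+by$. Here $s(g)=g+\eta$ and $t(g)=g+b^2$. So $m=bg+x\eta$ and $m'=g^2+\eta g+bm$ are $H$-invariants, of degrees $3$ and $4$, and
\[
\Delta y=a,\qquad \Delta m=b^3,\qquad \Delta m'=b^2\eta.
\]
With respect to $g$, the leading terms of $1,m,m'$ are $1,bg,g^2$. Modulo $b$, the elements $1$ and $m=x\eta$ are independent over $k[a,y,x^2]$. The proof of Lemma~\ref{lem:klein}, with $g$ in place of $v$, shows that $k[Q]^H$ is free on $1,m$ over the polynomial ring $k[a,b,y,\xi,m']$.

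Put $n'=m'(m'+b^2\eta)$, and apply Lemma~\ref{lem:involution} to $y,m,m'$ with $P=k[a,b,\xi,\eta,n']$. We find that $k[Q]^G$ is generated by
\[
a,\quad b,\quad \xi,\quad \eta,\quad b^3y+am,\quad b^2\eta y+am',\quad \eta m+bm',\quad \Delta(ymm'),\quad n',
\]
of degrees $1,1,2,2,4,5,5,8,8$. The substitution $a,b,x,y\mapsto0$ sends $n'$ to $v^8$ and all the other generators to zero. Hence $n'$ is indecomposable.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:duality}}
Since $X\cong X^*\cong V$ and $Q^*\cong U$, Theorem~\ref{thm:main} gives three of the four values. Proposition~\ref{prop:Q} gives the fourth. \qed

\subsection*{Proof of Theorem~\ref{thm:quotient}}
Restriction of linear forms from $V$ to $U$ maps $X$ onto $Q$, and its kernel is the fixed line $L=ka$. Now use Theorem~\ref{thm:duality}. \qed

\section{Further consequences}

\subsection*{Proof of Theorem~\ref{thm:generalized}}

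Let $R$ be $k[V]^G$ or $k[U]^G$, and let $\theta$ be the last generator in the corresponding table. The ideal $R_+^{j+1}$ is spanned by the products of at least $j+1$ generators. The module descriptions in the proofs of Propositions~\ref{prop:V} and~\ref{prop:U} show that $R$ is spanned by products of generators in which $\theta$ occurs at most once. All other generators have degree at most $4$. Hence every homogeneous invariant of degree greater than $\deg\theta+4(j-1)$ lies in $R_+^{j+1}$. This proves both upper bounds.

For $V$, the invariant $\theta\,(w^2+\xi w)^{j-1}$ has degree $4j+1$ and image $a^2u^{4j-1}$. A factorization of this monomial into entries of the bottom row contains $a^2u$ or $a^2u^3$, since the exponent of $u$ is odd. All the other factors must then be $u^4$, which excludes $a^2u$.

For $U$, the invariant $\theta\,(z^2+byz)^{j-1}$ has degree $4j+2$ and image $x^3y\bar z^{2j-1}$. A factorization contains $x^3y$ or $x^3y\bar z$, since the exponent of $x$ is odd and $xy^2$ is not a divisor. All the other factors must then be $\bar z^2$, which excludes $x^3y$.

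In both cases every factorization has exactly $j$ factors, so the invariant does not lie in $R_+^{j+1}$. \qed

\begin{remark}
An invariant ring depends only on the image of the group in the general linear group. As noted in \cite{An}, all these conclusions therefore pass to any finite group that maps onto $D_8$.
\end{remark}

\end{document}
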